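# Cutting, welding and flow-lines for finite energy networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viklund and Wang showed that cutting a function of finite Dirichlet energy along a Jordan curve through $\infty$ raises its energy by exactly the Loewner energy of the curve, and that isometric welding of two half-planes reverses the operation. We prove both statements for finite graphs on compact Riemann surfaces of any genus. The pieces are flat polygons with real angles. The cutting identity needs no hypothesis on the graph. Welding needs one non-zero angle at each vertex, and can fail without it. We also remove the continuity assumption from the flow-line and complex identities and extend them to planar graphs. For every function $\theta$ of finite Dirichlet energy, the field $e^{i\theta}$ has a flow-line through each point, and all its complete flow-lines are Weil–Petersson quasicircles.

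## 1 Introduction

Consider a Jordan curve $\eta$ through $\infty$, and conformal maps $f,g$ fixing $\infty$ from the upper and lower half-planes $\mathbb H,\mathbb H^*$ onto its two sides. Wang [W1] proved that the Loewner energy of $\eta$, defined in [RW] through the driving function, equals
$$I^L(\eta)=\mathcal D_{\mathbb H}(\log|f'|)+\mathcal D_{\mathbb H^*}(\log|g'|),\qquad \mathcal D_\Omega(u):=\frac1\pi\int_\Omega|\nabla u|^2\,dz^2. \tag{1.1}$$
It is finite exactly for Weil–Petersson quasicircles. Let $\mathcal E(\Omega)$ denote the real functions with weak gradient in $L^2(\Omega)$. Both $\mathcal D$ and $\mathcal E$ make sense on any Riemann surface.

The main theorem of Viklund and Wang [VW1] states that, for $\varphi\in\mathcal E(\mathbb C)$,
$$\mathcal D_{\mathbb C}(\varphi)+I^L(\eta)=\mathcal D_{\mathbb H}(\varphi\circ f+\log|f'|)+\mathcal D_{\mathbb H^*}(\varphi\circ g+\log|g'|). \tag{1.2}$$
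They also proved a converse, by welding, and a companion identity for the flow-lines of $e^{i\theta}$ when $\theta\in\mathcal E(\mathbb C)$ is continuous on $\hat{\mathbb C}$. Here we replace the curve by a graph and the sphere by a compact surface, and we dispense with the continuity of $\theta$.

### 1.1 Cutting and welding along a graph

A conformal metric $e^\mu|dz|$ is *flat* if $\mu$ is harmonic. It has *angle* $\pi A\in\mathbb R$ at a point $v$ if $\mu-(A/2-1)\log|z|$ is harmonic near $v$, in a coordinate centered at $v$. On a compact connected Riemann surface $X$, finitely many angles $\pi A_v$ can be prescribed provided that
$$\sum_v(1-A_v/2)=\chi(X), \tag{1.3}$$
and the flat metric is then unique up to a constant factor. This is the solvability of Poisson's equation on $X$; compare [T].

A *polygon* is a compact connected bordered Riemann surface $P$ with finitely many marked boundary points, at least one on each boundary circle. These *corners* $c$ carry real angles $\pi\alpha_c$ with
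$$\sum_c(1-\alpha_c)=2\chi(P).$$
The open boundary arcs between corners are the *sides*. The flat metric on the double of $P$ with angles $2\pi\alpha_c$ is symmetric, by uniqueness. It therefore restricts to a flat metric $m_P$ on $P$ in which the sides are straight. Examples are Euclidean polygons, the half-plane (one corner, $\alpha=-1$), a sector ($\alpha$ and $-\alpha$) and a strip ($0$ and $0$).

Let $\Gamma\subset X$ be a non-empty finite embedded graph without isolated vertices. Loops and multiple edges are allowed, and the edges are merely continuous. Each face is the conformal image $f_j(\operatorname{int}P_j)$ of the interior of a compact bordered surface. The map $f_j$ extends continuously to $P_j$, and we take the preimages of the vertices as corners.

We call $\Gamma$ a *network* once angles have been chosen that make every $P_j$ a polygon. Let $A_v$ be the sum of the $\alpha_c$ over the corners at the vertex $v$. Euler's formula gives (1.3), so $X$ has a flat metric $m_X$ with angles $\pi A_v$. We define the *energy of the network* by
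$$I(\Gamma):=\sum_j\mathcal D_{P_j}(\log|f_j'|),\qquad |f_j'|:=f_j^*m_X/m_{P_j}.$$
It is conformally invariant and does not depend on the constant factors in the metrics, which we now fix.

**Theorem 1.1 (Cutting).** *For a network $\Gamma\subset X$ and $\varphi\in\mathcal E(X)$, put*
$$u_j=\varphi\circ f_j+\log|f_j'|. \tag{1.4}$$
*Then, in $[0,\infty]$,*
$$\mathcal D_X(\varphi)+I(\Gamma)=\sum_j\mathcal D_{P_j}(u_j). \tag{1.5}$$
*If $I(\Gamma)<\infty$, the open edges are locally chord-arc, and $f_j$ carries the length measure $e^{u_j}m_{P_j}$ on each side to $e^\varphi m_X$.*

A Jordan curve through $\infty$ is a network with one vertex, one edge and two half-planes. In that case $m_X=|dz|$ and $I=I^L$, so (1.5) is (1.2).

For the converse, take finitely many polygons $P_j$ and functions $u_j\in\mathcal E(P_j)$. An *isometric gluing* is a partition of the sides into pairs, together with a homeomorphism between the two sides of each pair that reverses the boundary orientation and preserves the length measures $e^{u_j}m_{P_j}$. These lengths may be infinite. The quotient is a closed oriented topological surface $X$, which we may assume connected. It comes with maps $f_j:P_j\to X$ and a graph of seams $\Gamma$.

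**Theorem 1.2 (Isometric welding).** *Suppose that at each vertex of an isometric gluing at least one angle is non-zero. Then $X$ has a unique complex structure in which every $f_j$ is conformal on $\operatorname{int}P_j$. With the given angles, $\Gamma$ is a network of finite energy, and there is a unique $\varphi\in\mathcal E(X)$ satisfying (1.4), and hence (1.5).*

The proof shows that, for an isometric gluing, the hypothesis at $v$ is equivalent to $A_v\neq0$. Under this condition cutting and welding are therefore inverse operations. The hypothesis cannot be omitted, even for a single strip (Example 3.1).

Along the open edges we use the welding theorem of [VW1]. The new difficulty is at the vertices. One has to show that each vertex is conformally a point rather than a hole, that the welded metric has only a conical singularity there, and that its angle is the sum of the given angles.

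Taking $u_j=\log|f_j'|$ in Theorem 1.2 extends the sub-additivity in [VW1, Corollary 3.4].

**Corollary 1.3.** *Cut finite energy networks $\Gamma_1,\dots,\Gamma_k$ into their faces, and reglue the faces by flat arclength in any pattern that leaves a non-zero angle at each vertex. The resulting networks $\Gamma'_1,\dots,\Gamma'_l$ satisfy $\sum I(\Gamma_i')\le\sum I(\Gamma_i)$.*

### 1.2 Flow-line identity

A function $\theta\in\mathcal E(\mathbb C)$ can be essentially unbounded in every disk, but it has Lebesgue points outside a set of zero length. We always use its Lebesgue values. A *flow-line* of $\theta$ is a Lipschitz curve, defined on an interval, with
$$\dot\eta(t)=e^{i\theta(\eta(t))}\quad\text{for a.e. }t.$$
It is *complete* if the interval is $\mathbb R$. A unit speed curve spends no time in a set of zero length, so the values of $\theta$ at the exceptional points play no role. We do not assume that $\eta$ is simple, and we do not claim that it is determined by $\eta(0)$.

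Call a network in $\hat{\mathbb C}$ *Euclidean* if it is connected, has a vertex at $\infty$, and $m_X=|dz|$. The last condition means that $A_\infty=-2$ and $A_v=2$ at the other vertices. Given a connected graph $\Gamma\ni\infty$, we write $\theta_0$ for the difference between $\theta$ and the harmonic extension of its boundary values into the faces.

**Theorem 1.4 (Flow-line identity).** *Let $\theta\in\mathcal E(\mathbb C)$.*

1. *A complete flow-line passes through every point. There is $c=c(\theta)>0$ such that every flow-line satisfies $|\eta(t)-\eta(s)|\ge c|t-s|$.*
2. *Let $\Gamma\subset\hat{\mathbb C}$ be a finite connected graph with a vertex at $\infty$, each of whose open edges $e$ is a flow-line of $\theta+a_e$ for some $a_e\in\mathbb R$. Exactly one choice of angles makes $\Gamma$ a Euclidean network of finite energy, and*
$$\mathcal D_{\mathbb C}(\theta)=I(\Gamma)+\mathcal D_{\mathbb C\setminus\Gamma}(\theta_0). \tag{1.6}$$
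*In particular, every complete flow-line $\eta$ is a Weil–Petersson quasicircle through $\infty$, and (1.6) holds for it with $I=I^L(\eta)$.*

*Conversely, every Euclidean network of finite energy arises as in (2) from some $\theta$ with $\theta_0=0$.*

Thus the finite energy curves through $\infty$ are exactly the complete flow-lines of finite energy functions. Continuous functions produce only $C^1$ curves. Flow-lines also account for all of the energy of $\theta$.

**Corollary 1.5.** *Let $(z_k)$ be dense in $\mathbb C$, and let $\eta_k$ be any complete flow-line of $\theta\in\mathcal E(\mathbb C)$ through $z_k$. Put $\Gamma_1=\eta_1\cup\{\infty\}$. Obtain $\Gamma_k$ from $\Gamma_{k-1}$ by adding the component of $\eta_k\setminus\Gamma_{k-1}$ containing $z_k$, if there is one. Then $I(\Gamma_k)$ increases to $\mathcal D_{\mathbb C}(\theta)$.*

The two identities combine as in [VW1, Corollary 1.6], now for every complex function of finite energy.

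**Corollary 1.6 (Complex identity).** *Let $\psi=\varphi+i\theta$ with $\varphi,\theta\in\mathcal E(\mathbb C)$, and let $\Gamma$ be as in Theorem 1.4(2). Then*
$$\mathcal D_{\mathbb C}(\psi)=\sum_j\mathcal D_{P_j}\big(\psi\circ f_j+\overline{\log f_j'}\big),$$
*where $f_j$ is differentiated with respect to a flat coordinate on $P_j$.*

### 1.3 Earlier work and the SLE/GFF analogy

The closest work is [VW1]. We take from it the transformation law (1.4), the idea of cancelling cross terms, the winding function and the trace theory. The survey [W2, §3.2] states the flow-line theorem under the same continuity assumption, and suggests avoiding it by making the chord-arc property part of the definition of a flow-line. Theorem 1.4(1) shows that such curves exist and that this property is automatic. For a single curve, finiteness of the energy could then also be deduced from the description of Weil–Petersson curves as chord-arc curves with $H^{1/2}$ tangent [B].

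The Loewner energy has been extended in several other directions. Krusell [K] gives Dirichlet energy formulas for the $\rho$-Loewner energy, in which a prescribed angle appears. Luo and Maibach [LM] and Luo [L] treat disjoint Jordan curves. Fan, Viklund and Wang [FVW] express the energy of one curve through its welding homeomorphism. Corollary 1.5 is in the spirit of the energy duality of [VW2], which starts from a foliation rather than from a function. To our knowledge, none of these works contains the theorems above.

Whether a sewn vertex is a point is a classical type problem, and hyperbolic sewings of a strip have long been known; see [O, V]. We treat it by the length–area method. Our two winding number arguments adapt Hopf's secant homotopy [H], and Section 3.4 adapts the classical derivation of the Schwarz–Christoffel formula.

In the heuristic dictionary of [VW1], Theorems 1.1 and 1.2 correspond to the welding of several quantum surfaces [DMS, AHS]. Corollary 1.5 corresponds to the fact that the Gaussian free field is determined by its tree of flow-lines [MS]. No probability is used below.

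**Conventions.** We write $u_B$ for the mean of $u$ over $B$, and $B^\pm$ for the upper and lower halves of the unit disk $\mathbb D$. The *piecewise gradient* of a function defined off a graph is its gradient in the faces, with no singular part on the edges. Constants in $\lesssim$ and $\asymp$ may depend on the given polygons and functions.

## 2 Preliminaries

### 2.1 Traces and welding of half-planes

We use the following known facts.

**(S)** A function in $W^{1,2}_{\rm loc}$ has Lebesgue points outside a set of zero length [EG, §4.7–4.8]. The space $C_c^\infty(\mathbb C)$ is dense in $\mathcal E(\mathbb C)$ for the Dirichlet semi-norm [VW1, Lemma B.1].

**(E)** (Trudinger's inequality and its trace version.) If $Q$ is a closed unit square and $\mathcal D_Q(U)\le M$, then the integrals of $e^{p|U-U_Q|}$ over $Q$ and over each horizontal segment in $Q$ are at most $C(p,M)$, for every $p<\infty$.

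**(C)** If the Riemann map $f$ of a bounded Jordan domain satisfies $\log|f'|\in\mathcal E(\mathbb D)$, then the boundary is chord-arc [VW1, §2.3].

**(T)** Finite energy functions on a chord-arc domain have boundary traces. For restrictions of functions in $\mathcal E(\mathbb C)$ these are the Lebesgue values, and for harmonic functions they are the non-tangential limits. Traces commute with Riemann maps. Two finite energy functions on opposite sides of the curve with equal traces form a function in $\mathcal E(\mathbb C)$ [VW1, Appendix A].

We apply (T) locally. Suppose $f$ is conformal on $B^+$, is continuous and injective up to $(-1,1)$, and maps this interval into a chord-arc curve. By Schwarz reflection, $f$ is locally a Riemann map of a chord-arc domain precomposed with a map that is conformal across $\mathbb R$. So traces commute with $f$. Moreover, $f'$ is locally bounded in $L^1$ on horizontal segments. Its non-tangential limit is a.e. non-zero and is the derivative of the absolutely continuous boundary map [P, Theorem 6.8].

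**Theorem 2.1** ([VW1, Theorem 3.2]). *Given $u\in\mathcal E(\mathbb H)$ and $u^*\in\mathcal E(\mathbb H^*)$, there is an increasing homeomorphism $h$ of $\mathbb R$ that fixes $0$ and carries $e^udx$ to $e^{u^*}dx$. It equals $g^{-1}\circ f$ for conformal maps $f,g$ onto the two sides of a finite energy curve through $\infty$. There is $\Phi\in\mathcal E(\mathbb C)$ with $u=\Phi\circ f+\log|f'|$ and $u^*=\Phi\circ g+\log|g'|$.*

### 2.2 Winding across an edge

Let $f$ and $g$ map $B^+$ and $B^-$ conformally onto disjoint plane domains, and be continuous and injective up to $(-1,1)$. Suppose that, near $f(0)=g(0)$, these domains are the two sides of a common boundary arc $\gamma$.

A branch of $\arg f'$ determines a continuous branch of
$$\arg\frac{f(w')-f(w)}{w'-w} \tag{2.1}$$
on $B^+\times B^+$. It extends continuously to pairs of distinct points of $B^+\cup(-1,1)$. For real $w<w'$ it is a branch of the argument of the forward chords of $\gamma$. We say that branches of $\arg f'$ and $\arg g'$ are *matched* if they give the same branch on these chords. Each branch of $\arg f'$ has exactly one match.

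**Lemma 2.2.** *Suppose $\log|f'|$ and $\log|g'|$ have finite energy. Using matched branches, let $\sigma+i\vartheta$ equal $(\log f')\circ f^{-1}$ on one side of $\gamma$ and $(\log g')\circ g^{-1}$ on the other. Then, near $f(0)$:*

- *the arc $\gamma$ is chord-arc;*
- *$\vartheta\in W^{1,2}$, and $e^{i\vartheta}$ is a.e. the unit tangent of $\gamma$;*
- *the piecewise gradient $\nabla\sigma$ is divergence-free in the sense of distributions.*

*Proof.* Take a smooth convex domain $D\subset B^+$ with $\overline D\subset\mathbb D$ whose boundary contains an interval around $0$. Its Riemann map is a smooth diffeomorphism of the closures. So $f(\partial D)$ is chord-arc by (C).

For a.e. $x$ near $0$, the derivative $f'$ has a non-zero non-tangential limit at $x$, and $\gamma$ has a tangent at $f(x)$. By Lindelöf's theorem [P, Theorem 3.7], the function (2.1) with $w=x$ then has a limit as $w'\to x$ in $\overline D$. Vertical approach identifies this limit with the non-tangential limit of $\arg f'$. Real approach identifies it with the limit of the arguments of the forward chords from $f(x)$.

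The same holds for $g$. Since the branches are matched, the two traces of $\vartheta$ agree a.e. and give the direction of the tangent. After multiplying by a cut-off, (T) shows that $\vartheta\in W^{1,2}$ near $f(0)$. Finally, $\nabla\sigma=(\partial_y\vartheta,-\partial_x\vartheta)$ a.e., and this field is divergence-free. ∎

### 2.3 Angles at a vertex

At a corner of angle $\pi\alpha$, take a small half-disk coordinate and write it as $e^{-\pi w}$, where
$$w=x+iy\in\Sigma:=[0,\infty)\times[0,1].$$
In this *strip coordinate*,
$$m_P=e^{-\pi\alpha x+\kappa(w)}|dw|,\qquad\kappa\in\mathcal E(\Sigma). \tag{2.2}$$
The corners at a vertex are ordered cyclically, so that the top side of each is glued to the bottom side of the next.

**Lemma 2.3.** *Let $m$ be a flat metric near a vertex $v$ of a network, with angle $\pi A$ at $v$. If $\log(f_j^*m/m_{P_j})$ has finite energy near each corner at $v$, then $A=A_v$.*

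*Proof.* Let $v$ have degree $d$, and write a coordinate centered at $v$ as $z=e^{-W}$. The corners lift to injective maps $W_k:\Sigma\to\mathbb C$, $k\in\mathbb Z$, conformal in the interior. Their images tile a right half-plane in order, with $W_{k+d}=W_k+2\pi i$ and $\alpha_{k+d}=\alpha_k$. By (2.2), the hypothesis says that
$$\log|W_k'|-\tfrac A2\operatorname{Re}W_k+\pi\alpha_kx\in\mathcal E(\Sigma). \tag{2.3}$$
Since $W_k$ is univalent and locally bounded, $\log|W_k'|$ has finite energy on bounded parts of $\Sigma$. Match the branches of $\arg W_k'$ successively. By Lemma 2.2 they define a function $\vartheta\in W^{1,2}_{\rm loc}$ on the half-plane.

We claim that $\vartheta$ has period $2\pi i$. Choose two points on each lifted edge, periodically in $k$. In each copy of $\Sigma$, join the two nearer points by a straight segment, and the two farther points by another. Parametrize both segments by $y$. Their images form curves $p(t)$ and $q(t)$, where $t=k+y$ and $q$ is the farther one. Both increase by $2\pi i$ when $t$ increases by $d$.

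In strip coordinates the difference of the two moving points is positive. So (2.1), for $W_k$, is a branch of $\arg(q(t)-p(t))$ on $[k,k+1]$, and matching makes these branches continuous at the integers. Hence $\arg W_d'-\arg W_0'$ is $2\pi$ times the winding number of the loop $q-p$ on $[0,d]$.

The curves $e^{-p}$ and $e^{-q}$ are disjoint Jordan curves around $0$, with the second inside the first. Shrink the second towards $0$, avoiding $0$ and the first curve. This deforms $q-p$, through non-vanishing loops, into a loop with positive real part. The winding number is therefore zero, which proves the claim.

Let $Y$ be a continuous function on the half-plane that equals $\pi\alpha_ky$ plus a constant on the $k$-th tile. It lies in $W^{1,2}_{\rm loc}$ because the edges are locally rectifiable. Put
$$\Theta=\vartheta-\tfrac A2\operatorname{Im}W+Y\in W^{1,2}_{\rm loc}.$$
On each tile, $\Theta$ is a harmonic conjugate of (2.3). Also $\Theta(W+2\pi i)-\Theta(W)=\pi(A_v-A)$. So $\nabla\Theta$ is periodic and square integrable over a period strip. For a.e. large $s$, Cauchy–Schwarz gives
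$$\pi^2(A_v-A)^2\le2\pi\int_0^{2\pi}|\nabla\Theta(s+it)|^2\,dt.$$
The right side is integrable in $s$ up to $\infty$, so $A=A_v$. ∎

## 3 Proofs of main results

### 3.1 Cutting identity

*Proof of Theorem 1.1.* Each $\varphi\circ f_j$ has finite energy. So both sides of (1.5) are infinite when $I(\Gamma)=\infty$, and we may assume $I(\Gamma)<\infty$.

Let $\sigma=\log|f_j'|\circ f_j^{-1}$ on the $j$-th face. Near a point of an open edge, use flat coordinates for $m_X$ and for the two adjacent polygons. Then $|f_j'|$ is the modulus of the usual derivative, and Lemma 2.2 applies. Thus the open edges are locally chord-arc, $\Gamma$ has zero area, and the piecewise gradient $\nabla\sigma\in L^2$ is divergence-free across the edges. It is also divergence-free in the faces, where $\sigma$ is harmonic. Hence
$$\int_X\langle\nabla\sigma,\nabla\rho\rangle=0 \tag{3.1}$$
for all smooth $\rho$ vanishing near the vertices.

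Points have zero capacity, so such $\rho$ are dense in $\mathcal E(X)$, and (3.1) holds for all $\rho\in\mathcal E(X)$. By conformal invariance,
$$\sum_j\mathcal D_{P_j}(u_j)=\frac1\pi\int_X|\nabla\varphi+\nabla\sigma|^2=\mathcal D_X(\varphi)+I(\Gamma).$$
By (T), the relation (1.4) also holds a.e. for the traces on each side. The statement about lengths follows by a change of variables. ∎

### 3.2 Isometric welding

*Proof of Theorem 1.2.* Let $X^\circ$ be $X$ without its vertices. On the $j$-th face put $u=u_j\circ f_j^{-1}$, and let $m$ be the image of the metric $e^{u_j}m_{P_j}$.

**Step 1: the open edges.** A point of an open edge has two preimages. Flat coordinates identify neighborhoods of them with an upper and a lower half-disk centered at $0$. Extend the corresponding two functions from these half-disks to elements of $\mathcal E(\mathbb H)$ and $\mathcal E(\mathbb H^*)$. Near $0$, the gluing map is the homeomorphism $h$ of Theorem 2.1. So the maps $f,g$ of that theorem form a chart $z$ of $X$. In this chart the edge is chord-arc, and $m=e^\Phi|dz|$ with $\Phi\in W^{1,2}_{\rm loc}$.

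A continuous function that is holomorphic off a rectifiable arc is holomorphic. Hence these charts, together with those of the faces, make $X^\circ$ a Riemann surface. In an edge chart, $u-\Phi$ is the function $\sigma$ of Lemma 2.2, and in the faces it is harmonic. With $\nabla u$ the piecewise gradient, we get
$$\operatorname{div}(\nabla u-\nabla\Phi)=0. \tag{3.2}$$
A change of coordinate adds a harmonic function to $\Phi$, so (3.2) holds in every chart of $X^\circ$.

**Step 2: a radial function at a vertex.** Fix a vertex $v$ of degree $d$, and consider one of its corners. By (2.2), $m=e^U|dw|$ there, with $U+\pi\alpha x\in\mathcal E(\Sigma)$. Put
$$Q_n=[n,n+1]\times[0,1],\qquad\lambda_n=\exp(U_{Q_n}).$$
The Poincaré inequality gives $\lambda_{n+1}/\lambda_n\to e^{-\pi\alpha}$. The energies $\mathcal D_{Q_n}(U)$ are bounded. So, by (E), for either horizontal side $S$ of $Q_n$,
$$\int_Se^U\,dx\asymp\lambda_n,\qquad\int_Se^{2U}dx+\int_{Q_n}e^{2U}dw^2\lesssim\lambda_n^2. \tag{3.3}$$

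Each of the two sides of the corner thus has finite length if and only if $\sum\lambda_n<\infty$. Because the gluing is isometric, this sum converges either for all corners at $v$ (the *finite case*) or for none (the *infinite case*). All angles at $v$ are non-negative in the first case and non-positive in the second. In particular $A_v\ne0$.

In each corner, put $r_n=\sum_{l\ge n}\lambda_l$ in the finite case and $r_n=\sum_{l\le n}\lambda_l$ in the infinite case. Then
$$\lambda_n\le r_n\asymp r_{n+1},\qquad\text{and}\qquad r_n\asymp\lambda_n\ \text{ if }\alpha\ne0. \tag{3.4}$$

Call a positive function $R$, defined on an edge near $v$, *admissible* if it is a bi-Lipschitz function of the length parameter and tends at $v$ to $0$ in the finite case, or to $\infty$ in the infinite case. By (3.3), an admissible function on a side of a corner satisfies $R\asymp r_n$ on the corresponding side of $Q_n$, for large $n$.

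Number the corners so that $\alpha_d\ne0$, and choose an admissible $R$ on the bottom side of corner $1$. Suppose $R$ is defined and admissible on the bottom side of a corner $k<d$. On its top side set $R(n+i)=R(n)$ for large $n$, and interpolate linearly with respect to length. By (3.3) this function is admissible. It defines $R$ on the bottom side of corner $k+1$. The top side of corner $d$ is the bottom side of corner $1$, so $R$ is now defined on all edges near $v$.

Extend $R$ into each corner by
$$R(x+iy)=(1-y)R(x)+yR(x+i).$$
On $Q_n$ we have $|R(x+i)-R(x)|\lesssim\lambda_n$. For $k<d$ this holds by construction. For $k=d$ it holds because both values are comparable to $r_n\asymp\lambda_n$; this is where the non-zero angle is needed. Also $|\partial_xR|\lesssim e^{U(x)}+e^{U(x+i)}$. By (3.3), in every corner and for large $n$,
$$R\asymp r_n\ \text{ on }Q_n,\qquad\int_{Q_n}|\nabla R|^2\lesssim\lambda_n^2.$$

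Let $\Delta$ be a small Jordan neighborhood of $v$, and put $\ell=|\log R|$ on $\overline\Delta\setminus\{v\}$. This function is continuous. It lies in $W^{1,2}_{\rm loc}$, since the edges are locally rectifiable. It tends to $\infty$ at $v$, and near $v$ it increases along the horizontal rays of each corner.

We have $\lambda_n/r_n\le\log(r_n/r_{n+1})$ in the finite case, and $\lambda_n/r_n\le\log(r_n/r_{n-1})$ in the infinite case. Summing over the corners and telescoping, we obtain for $T\ge1$
$$\int_{\{\ell\le T\}}|\nabla\ell|^2\lesssim\sum_{|\log r_n|\le T+C}\Big(\frac{\lambda_n}{r_n}\Big)^2\le\sum_{|\log r_n|\le T+C}\frac{\lambda_n}{r_n}\lesssim T. \tag{3.5}$$
If $dA_m$ denotes the area element of $m$, then also
$$\int_\Delta e^{-3\ell}\,dA_m<\infty. \tag{3.6}$$
Indeed, by (3.3) it suffices that $\sum\lambda_n^2<\infty$ in the finite case, and that $\sum\lambda_n^2/r_n^3\le\sum\lambda_n/r_n^2<\infty$ in the infinite case.

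**Step 3: the vertex is a point.** Map $\Delta\setminus\{v\}$ conformally onto an annulus $\{\epsilon<|z|<1\}$, with $\epsilon\ge0$ and $v$ at the inner end. Near the outer boundary $\ell\le C_1$. So $\min(\ell,T)$ varies by at least $T-C_1$ along every radius. If $\epsilon>0$, Cauchy–Schwarz bounds its energy below by a positive multiple of $(T-C_1)^2$, contradicting (3.5). Hence $\epsilon=0$, and $z$ is a chart at $v$.

This makes $X$ a compact Riemann surface. In any other complex structure with the stated property, the identity map is a homeomorphism that is holomorphic off $\Gamma$. Rectifiable arcs and points are removable for such maps, so the structure is unique.

We also need a growth bound. A point $z_0$ near $0$, with $\ell(z_0)=T>2C_1$, is joined to $0$ by an arc on which $\ell\ge T$. The function $(\min(\ell,T)-C_1)_+/(T-C_1)$ equals $1$ on this arc and vanishes near $\partial\mathbb D$. By Grötzsch's modulus theorem [LV, §II.1–2], the Dirichlet integral of such a function is at least $2\pi/\log(4/|z_0|)$. By (3.5) it is $O(1/T)$. Hence $\ell(z)\lesssim\log(4/|z|)$ near $0$. Writing $m=e^\Phi|dz|$, we conclude from (3.6) that, for some $M>0$,
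$$\int_{|z|<1/2}|z|^{2M}e^{2\Phi}\,dz^2<\infty. \tag{3.7}$$

**Step 4: the function $\varphi$.** The piecewise gradient $\nabla u$ is square integrable on $X$. By the Poincaré inequality, the gradients of functions in $\mathcal E(X)$ form a closed subspace of $L^2$. Let $\nabla\varphi$ be the orthogonal projection of $\nabla u$ onto it. Then $\operatorname{div}(\nabla u-\nabla\varphi)=0$. By (3.2) and Weyl's lemma, $\mu=\Phi-\varphi$ is harmonic in every chart of $X^\circ$. So $m_0=e^{-\varphi}m$ is a flat metric on $X^\circ$.

At a vertex, $e^{-\varphi}$ is locally square integrable by (E). With (3.7), this shows that $|z|^Me^\mu$ is integrable near $0$. The mean value inequality for the subharmonic function $e^\mu$ on $B(z,|z|/2)$ gives $e^{\mu(z)}\lesssim|z|^{-M-2}$. Therefore $C-(M+2)\log|z|-\mu$ is positive and harmonic in a punctured disk. By Bôcher's theorem, $\mu$ is a multiple of $\log|z|$ plus a function harmonic at $0$. That is, $m_0$ has some angle $\pi A$ at $v$.

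Now
$$\log(f_j^*m_0/m_{P_j})=u_j-\varphi\circ f_j$$
has finite energy, so Lemma 2.3 gives $A=A_v$. After adding a constant to $\varphi$ we have $m_0=m_X$. This proves (1.4) and $I(\Gamma)<\infty$. Equation (1.4) determines $\varphi$ a.e., and (1.5) follows from Theorem 1.1. ∎

*Proof of Corollary 1.3.* By Theorem 1.1 with $\varphi=0$, flat arclength on the boundary of a face corresponds to $e^{u_j}m_{P_j}$, where $u_j=\log|f_j'|$. Apply Theorem 1.2 to each component of the new surface, and discard the terms $\mathcal D(\varphi)\ge0$ in (1.5). ∎

**Example 3.1.** On the strip $\mathbb R\times[0,1]$, the function $u=-\frac12\log(1+x^2)$ has finite energy, and $\operatorname{arsinh}x$ is a length parameter on both sides. So identifying $\sinh s+i$ with $\sinh(s+1)$ is an isometric gluing.

For $s\in[0,1]$, the vertical segments over $\sinh(s+k)$, $k\ge0$, join into a curve that tends to the vertex at $+\infty$. If a metric $\rho|dw|$ gives each of these curves length at least $1$, then integration in $s$ yields
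$$1\le\int_0^\infty\!\!\int_0^1\frac{\rho\,dy\,dx}{\sqrt{1+x^2}}\le\sqrt{\pi/2}\,\|\rho\|_{L^2}.$$
The family thus has positive modulus. On a Riemann surface, the curves tending to a given point have modulus zero. So this gluing admits no complex structure as in Theorem 1.2.

### 3.3 Existence and regularity of flow-lines

Fix $\theta\in\mathcal E(\mathbb C)$ and put $\omega(r)=\sup_z\mathcal D_{B(z,r)}(\theta)^{1/2}$. Then $\omega(r)\to0$ as $r\to0$. We cannot yet use trace inequalities on a flow-line, since we know nothing about its geometry. The isoperimetric inequality takes their place.

**Lemma 3.2.** *Let $\eta$ be a flow-line, $s<t$, and let $S$ be the segment from $\eta(s)$ to $\eta(t)$. If $K$ is a closed convex set containing $\eta[s,t]$ and $\phi\in\mathcal E(\mathbb C)$, then*
$$\Big|\int_s^te^{i(\theta-\phi)(\eta(\tau))}d\tau-\int_Se^{-i\phi}dz\Big|\le(t-s)\,\mathcal D_K(\phi)^{1/2}. \tag{3.8}$$
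*If $\eta[s,t]$ lies in a closed disk $B$ of radius $r\ge t-s$, then, with an absolute constant $C_0$,*
$$\big|\eta(t)-\eta(s)-(t-s)e^{i\theta_B}\big|\le C_0\,r\,\omega(r). \tag{3.9}$$

*Proof.* Close the arc with $S$ reversed. The resulting loop has length $L\le2(t-s)$. Its winding number function $\operatorname{Ind}$ vanishes off $K$ and satisfies $4\pi\int\operatorname{Ind}^2\le L^2$. This is the isoperimetric inequality of [BP], or the sharp Sobolev inequality for the BV function $\operatorname{Ind}$. For smooth $\phi$, Green's formula gives
$$\Big|\oint e^{-i\phi}dz\Big|=2\Big|\int\operatorname{Ind}\cdot\,\partial_{\bar z}e^{-i\phi}\,dz^2\Big|\le\frac{L}{\sqrt{4\pi}}\|\nabla\phi\|_{L^2(K)},$$
which implies (3.8). For general $\phi$, the mollifications converge in energy, and pointwise outside a set of zero length. So (3.8) follows by bounded convergence.

Now take $\phi=\theta$ and $K=B$. The first integral in (3.8) is $t-s$. The Poincaré and trace inequalities for the straight segment $S$ give $\int_S|\theta-\theta_B||dz|\le Cr\,\mathcal D_B(\theta)^{1/2}$. Together these prove (3.9). ∎

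Fix $\delta>0$ with $3C_0\omega(3\delta)\le1/4$. Taking $r=t-s$ in (3.9) gives
$$|\eta(t)-\eta(s)|\ge\tfrac12(t-s)\qquad\text{for }0\le t-s\le2\delta. \tag{3.10}$$

**Lemma 3.3.** *Every flow-line satisfies $|\eta(t)-\eta(s)|>\delta/4$ whenever $t-s\ge\delta$.*

*Proof.* Suppose some interval $[s,t]$ violates this. By compactness it contains a shortest such interval, which we shift to $[0,L]$. Put $\nu=\eta(L)-\eta(0)$, so that $|\nu|\le\delta/4$. By (3.10), $L>2\delta$.

Define $\gamma(t)=\eta(t)-t\nu/L$ on $[0,L]$ and extend it with period $L$. Consider the loops
$$c_h(t)=\gamma(t+h)-\gamma(t),\qquad\delta\le h\le L/2.$$
Each value $c_h(t)$ equals $\pm(\gamma(b)-\gamma(a))$ for some $a,b\in[0,L]$ with $\delta\le b-a<L$. By minimality, $|\eta(b)-\eta(a)|>\delta/4\ge|\nu|$. So no $c_h$ vanishes, and all of them have the same winding number about $0$. This number is odd, because $c_{L/2}(t+L/2)=-c_{L/2}(t)$.

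On the other hand, $c_\delta(t)+\delta\nu/L$ is a sum of at most two increments of $\eta$, over intervals of total length $\delta$. The corresponding arcs lie in $B_t=B(\gamma(t),3\delta)$. By (3.9),
$$\big|c_\delta(t)-\delta e^{i\theta_{B_t}}\big|\le\delta/4+\delta/4+\delta/8<\delta.$$
The real function $t\mapsto\theta_{B_t}$ is continuous and periodic. So $c_\delta$ has winding number zero, a contradiction. ∎

*Proof of Theorem 1.4(1).* By (S), choose $\beta\in C_c^\infty(\mathbb C)$ with $\mathcal D_{\mathbb C}(\theta-\beta)\le1/4$. By Lemma 3.3, a flow-line spends time at most $\delta$ in any set of diameter $\delta/4$. So there is $T_0>0$ such that every flow-line spends time at most $T_0$ in the support of $\beta$.

Apply (3.8) with $\phi=\theta-\beta$ and $K=\mathbb C$. The first integral has real part at least $t-s-2T_0$, and the second has modulus at most $|\eta(t)-\eta(s)|$. Hence
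$$|\eta(t)-\eta(s)|\ge\tfrac12(t-s)-2T_0.$$
We use this for $t-s\ge8T_0$, (3.10) for $t-s\le\delta$, and Lemma 3.3 in between. This gives the lower bound with $c=\min(1/4,\delta/(32T_0))$.

For existence, let $\theta_n$ be mollifications of $\theta$, and let $\eta_n$ be the complete flow-line of $\theta_n$ with $\eta_n(0)=z_0$. Mollification does not increase $\omega$, so (3.9) holds for $\theta_n,\eta_n$ with the same right side. A subsequence of $(\eta_n)$ converges locally uniformly to a $1$-Lipschitz curve $\eta$. Since $\theta_n\to\theta$ in $L^1_{\rm loc}$,
$$\Big|\frac{\eta(t+h)-\eta(t)}h-\exp\big(i\theta_{B(\eta(t),h)}\big)\Big|\le C_0\,\omega(h)\qquad(t\in\mathbb R,\ h>0).$$
Letting $h\to0$ shows that $|\dot\eta|=1$ a.e. By (S) and the area formula, $\eta(t)$ is then a Lebesgue point of $\theta$ for a.e. $t$. The same inequality now gives $\dot\eta=e^{i\theta(\eta)}$ a.e. ∎

### 3.4 Flow-line identity

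*Proof of Theorem 1.4(2).* Every flow-line extends to a complete one by concatenation. By part (1), each edge therefore lies on a chord-arc curve. In particular $\Gamma$ has zero area.

The faces are simply connected. Let $f$ map $\mathbb D$ conformally onto one of them, with corners $x_c\in\partial\mathbb D$. The orthogonal decomposition of $\mathcal E(\mathbb D)$ reads
$$\theta\circ f=\operatorname{Im}\Psi+\theta_0\circ f,$$
where $\theta_0\circ f\in W_0^{1,2}(\mathbb D)$ and $\Psi$ is holomorphic with $\Psi'\in L^2(\mathbb D)$. Define $G$ by $G'=f'e^{-\Psi}$. We show that $G$ is a Schwarz–Christoffel map.

On a side that corresponds to the edge $e$, (T) shows that $\operatorname{Im}\Psi$ has non-tangential limit $\theta\circ f$ a.e. The flow-line equation then says that $\pm e^{-ia_e}iwG'(w)>0$ a.e. on this side, with a fixed sign.

Near a point of the side, $\sqrt{f'}$ is bounded in $L^2$ on arcs of the circles $|w|=r$. By (E), in the coordinate $-i\log w$, the function $e^{-\Psi/2}$ is bounded in $L^6$ on these arcs. So a holomorphic square root of $\pm e^{-ia_e}iwG'$ is bounded there in $L^{3/2}$, and converges in $L^1$ to real boundary values. By Schwarz reflection it extends holomorphically across the side. Hence $G'$ extends too, and its zeros on the side have even order.

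Koebe's distortion theorem gives $|f'(w)|\gtrsim1-|w|$. Since $\Psi'\in L^2$, we have $|\Psi(w)|\lesssim1+|\log(1-|w|)|^{1/2}$. So $|G'(w)|\gtrsim(1-|w|)^{3/2}$, which excludes such zeros.

It follows that $N=1+wG''/G'$ is holomorphic across the sides. It is purely imaginary on them, because $\arg(iwG')$ is constant on each side. By reflection, $N$ extends holomorphically to $\hat{\mathbb C}\setminus\{x_c\}$, with $N(\infty)=-1$.

Koebe's theorem and $\Psi'\in L^2$ give $|N(w)|\lesssim\operatorname{dist}(w,\partial\mathbb D)^{-1}$ near the circle. The mean value inequality for $|N|^{1/2}$ on $B(w,|w-x_c|/2)$ improves this to $|N(w)|\lesssim|w-x_c|^{-1}$ near $x_c$. So $N$ is rational with at most simple poles, and
$$\frac{G''}{G'}=\sum_c\frac{\alpha_c-1}{w-x_c},\qquad\sum_c(1-\alpha_c)=2.$$
The numbers $\alpha_c$ are real, since $\operatorname{Re}N=0$ on the circle near $x_c$.

These angles make $\overline{\mathbb D}$ a polygon with $m_P=|G'||dw|$, and
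$$\log(f^*|dz|/m_P)=\operatorname{Re}\Psi\in\mathcal E(\mathbb D). \tag{3.11}$$
No other angles give finite energy here, because $\log|w-x_c|$ has infinite energy near $x_c$.

Do this in every face. The metric $|dz|$ has angle $2\pi$ at finite points and $-2\pi$ at $\infty$. So Lemma 2.3 shows that the resulting network is Euclidean. By (3.11) and orthogonality,
$$I(\Gamma)=\sum_j\mathcal D_{\mathbb D}(\operatorname{Re}\Psi_j)=\sum_j\mathcal D_{\mathbb D}(\operatorname{Im}\Psi_j)=\mathcal D_{\mathbb C}(\theta)-\mathcal D_{\mathbb C\setminus\Gamma}(\theta_0).$$
If $\Gamma$ is one complete flow-line, each face has a single corner. This forces $\alpha=-1$, and then $I=I^L$ by (1.1). ∎

*Proof of the converse in Theorem 1.4.* For a Euclidean network of finite energy, (3.1) says that the piecewise gradient $\nabla\sigma\in L^2(\mathbb C)$ is divergence-free in $\mathbb C$. So $\nabla\sigma=(\partial_y\theta,-\partial_x\theta)$ for some $\theta\in\mathcal E(\mathbb C)$. This function is harmonic in the faces, so $\theta_0=0$.

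Near a point of an open edge, $\theta$ differs by a constant from the function $\vartheta$ of Lemma 2.2, taken in flat coordinates. Hence the unit tangent divided by $e^{i\theta}$ is locally constant along the edge, and therefore constant. ∎

*Proof of Corollary 1.5.* Each step adds at most one open arc, with endpoints on $\Gamma_{k-1}$. So Theorem 1.4(2) applies to $\Gamma_k$. Let $\mathcal H_k$ be the $L^2$-closure of $\{\nabla\phi:\phi\in C_c^\infty(\mathbb C\setminus\Gamma_k)\}$. The gradient of $\theta_0$ for $\Gamma_k$ is the projection of $\nabla\theta$ onto $\mathcal H_k$. These spaces decrease, so by (1.6) it suffices to show that their intersection is trivial.

Fix a compact set $K$ and $r>0$. For large $k$, every $z$ within distance $2r$ of $K$ is within distance $r$ of $\Gamma_k$. Since $\Gamma_k$ is connected and contains $\infty$, it meets every circle about $z$ of radius between $r$ and $2r$. The one-dimensional Poincaré inequality on these circles gives
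$$\int_{r<|w-z|<2r}\phi^2\le Cr^2\int_{|w-z|<2r}|\nabla\phi|^2,\qquad\phi\in C_c^\infty(\mathbb C\setminus\Gamma_k).$$
Integrating in $z$, we get $\|\phi\|_{L^2(K)}\le Cr\|\nabla\phi\|_{L^2}$.

If $Z$ is a smooth vector field supported in $K$, integration by parts now gives $|\int\langle F,Z\rangle|\le Cr\|F\|_{L^2}\|\operatorname{div}Z\|_{L^2}$ for all $F\in\mathcal H_k$. Since $r$ and $K$ are arbitrary, an element of every $\mathcal H_k$ is zero. ∎

### 3.5 Complex identity

*Proof of Corollary 1.6.* In the flat coordinate $G_j$ of Section 3.4 we have $\log f_j'=\Psi_j$. Another flat coordinate changes this only by a constant. Hence
$$\psi\circ f_j+\overline{\log f_j'}=u_j+i\,\theta_0\circ f_j,$$
with $u_j$ as in (1.4). By (1.5), the sum of the energies of these functions is $\mathcal D_{\mathbb C}(\varphi)+I(\Gamma)+\mathcal D_{\mathbb C\setminus\Gamma}(\theta_0)$. By (1.6), this equals $\mathcal D_{\mathbb C}(\varphi)+\mathcal D_{\mathbb C}(\theta)=\mathcal D_{\mathbb C}(\psi)$. ∎
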